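# Multiple-end solutions of Δu − u + uᵖ = 0 from three conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of del Pino, Kowalczyk, Pacard and Wei on positive planar solutions whose bump lines follow a prescribed even solution of the Toda system. Each line is obtained from a Cauchy problem and controlled by its mass, momentum and centre of mass. Schauder's theorem couples the lines.

## 1. The theorem

Let $p\ge2$ and consider
$$\Delta u-u+u^p=0,\qquad u>0,\qquad (x,z)\in\mathbb R^2. \tag{1}$$
Let $w$ be the even, positive, decaying solution of $w''-w+w^p=0$, and put
$$c_0=\int w'^2,\qquad A_0=\lim_{y\to\infty}e^yw(y),\qquad c_p^2=c_0/(2A_0^2).$$
Dancer [3] found solutions $w_\delta(x,z)$ of (1) that are periodic in $z$ and satisfy $w_\delta/w\to1$ uniformly as $\delta\to0$.

Given $k\ge2$ and $a\in\mathbb R^k$, let $f$ solve the Toda system
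$$c_p^2f_j''=e^{f_{j-1}-f_j}-e^{f_j-f_{j+1}},\qquad f_0=-\infty,\quad f_{k+1}=+\infty, \tag{2}$$
with $f(0)=a$ and $f'(0)=0$. Its rescaling
$$f_{\alpha j}(z)=f_j(\alpha z)+(2j-k-1)\log(1/\alpha)$$
also solves (2). (The introduction of [1] omits a factor 2 in this shift. The factor is needed to solve (2), and appears in Sections 3 and 9 there.)

**Theorem.** *For every sufficiently small $\alpha>0$, equation (1) has a solution $u_\alpha$ that is even in $z$, tends to $0$ as $|x|\to\infty$ for each $z$, and satisfies on all of $\mathbb R^2$*
$$\left|\log\frac{u_\alpha(x,z)}{\sum_j w_{\delta_j}(x-f_{\alpha j}(z),z)}\right|\le\varepsilon_\alpha+C\alpha^2\min_j|x-f_{\alpha j}(z)|. \tag{3}$$
*Here $\varepsilon_\alpha\to0$ and $\delta_j\to0$ as $\alpha\to0$.*

Thus
$$u_\alpha=\sum_jw_{\delta_j}(x-f_{\alpha j}(z),z)\,(1+o(1)),$$
which is Theorem 1.1 of [1]. The relative error is uniform for **all** $z\in\mathbb R$ and all $x$ within $o(\alpha^{-2})$ of the prescribed curves. On the whole plane, the absolute error is $o(1)\sum_je^{-s|x-f_{\alpha j}|}$ for each $s\in(0,1)$. The statement in [1] does not specify the uniformity. Section 5 shows that the last term of (3) cannot be removed for any solution.

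### Previous work and what is new

The proof in [1], and in its 55-page published version [2] (for $p>2$), is an infinite-dimensional Lyapunov–Schmidt reduction. Related constructions such as [11] follow the same scheme, and I know of no other proof. That scheme requires:

- an approximate solution with rotated Dancer ends;
- a linear theory around $k$ lines;
- expansions of the error and its projections, with Lipschitz estimates in the curves;
- solvability conditions for a resonant equation.

The proof below needs none of these. Its linear theory concerns one straight line. The resonant mode is left to oscillate, and conservation of mass bounds it. Only the leading term of the interaction is computed. A second new ingredient is the use of the Dancer parameters as particle masses, which makes the asymptotic slopes exactly the prescribed ones.

Gluing also yields convergence rates, in $\alpha$ and along the ends. These are not part of the theorem and are not claimed here.

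Treating $z$ as time, with a truncation and a contraction among slowly growing functions, is the centre manifold method [4, 7, 9]. The conservation laws are Hamiltonian identities as in [5]; the third is the centre-of-energy theorem of relativistic mechanics. Momenta are used in a similar way for interacting kinks in [6]. Lemma 3(a) is an elementary local analogue of the classification obtained for $p=3$ in [12]. None of these results is assumed. Beyond textbook analysis, we use only the spectrum of the linearization at $w$ and the classical formula (15) for Toda solutions.

### Conventions

Set $g(s)=s_+^p$ and $G(s)=s_+^{p+1}/(p+1)$. Since $p\ge2$, $g'$ is locally Lipschitz. For $q\in\mathbb R^k$ let $D(q)=\min_j(q_{j+1}-q_j)$. By (15), $\nu=f'(+\infty)$ exists and $\theta:=D(\nu)/4>0$.

We first fix a small $r>0$, the size of the Dancer parameters, and then let $\alpha\to0$. The constants in $C$ and $O(\cdot)$ depend only on $p$ and $f$.

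## 2. One forced line

### 2.1. A truncated Cauchy problem

Let $L=\partial_y^2-1+g'(w)$ on $L^2(\mathbb R)$. It has one positive eigenvalue $\lambda$, with normalized eigenfunction $Z$ proportional to $w^{(p+1)/2}$. Its kernel is spanned by $w'$. On $\{Z,w'\}^\perp$ we have $-L\ge4\eta^2$ for some $\eta\in(0,1/4)$.

Given a forcing $h$, we solve
$$\Delta u-u+g(u)+h(y,z)=0,\qquad u=w(y)+v(y,z),\qquad y=x-\gamma(z), \tag{4}$$
with $\gamma(0)=0$ and $v(\cdot,z)\perp w'$. Write $v=\beta(z)Z+\phi$ with $\phi(\cdot,z)\perp Z$, and put
$$b=\gamma',\qquad \xi=(b,v),\qquad \mathbf d=(\sqrt{c_0}\,b,\ \sqrt\lambda\,\beta,\ \beta').$$
Then (4) reads
$$v_{zz}+Lv-b'w'=Q(\xi)-h, \tag{5}$$
where
$$Q(\xi)=2bv_{yz}+b'v_y-b^2(w''+v_{yy})-[g(w+v)-g(w)-g'(w)v].$$

For an interval $J$ define
$$|F|_J=\|\cosh(\tfrac34y)F\|_{L^2(\mathbb R\times J)},\qquad \|\xi\|_J=\|b\|_{H^1(J)}+\|\cosh(\tfrac34y)v\|_{H^2(\mathbb R\times J)}.$$
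A subscript $z$ means $J=(z-1,z+1)$. Set $\|\xi\|_*=\sup_ze^{-\eta|z|}\|\xi\|_z$, and define $|F|_*$ likewise.

If $|J|=1$, the Sobolev and trace inequalities show that $\|\xi\|_J$ controls, at every $z\in J$, the quantities $|b|$, $\sup_ye^{3|y|/4}|v|$ and the weighted $H^1\times L^2$ norm of $(v,v_z)$. Hence, for norms at most 1,
$$|Q(\xi)-Q(\tilde\xi)|_J\le C(\|\xi\|_J+\|\tilde\xi\|_J)\|\xi-\tilde\xi\|_J. \tag{6}$$

**The linear problem.** Given $\mathbf d(0)$ and $|F|_*<\infty$, the equation $v_{zz}+Lv-b'w'=F$ has a unique solution with $\|\xi\|_*<\infty$, and
$$\|\xi\|_*\le C_1(|\mathbf d(0)|+|F|_*),\qquad \|\phi\|_*\le C|F|_*. \tag{7}$$

Indeed, the equation splits into
$$-c_0b'=\langle F,w'\rangle,\qquad \beta''+\lambda\beta=\langle F,Z\rangle,\qquad \phi_{zz}+L\phi=F^\perp .$$
The two ODEs give $|\mathbf d(z)|\le|\mathbf d(0)|+Ce^{\eta|z|}|F|_*$. Let $S=\sqrt{-L}\ge2\eta$ on $\{Z,w'\}^\perp$. By the spectral theorem, the only solution of the third equation with growth $O(e^{\eta|z|})$ is
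$$\phi(z)=-\tfrac12\int S^{-1}e^{-S|z-s|}F^\perp(s)\,ds,\qquad \|\phi(z)\|_{L^2}\le Ce^{\eta|z|}|F|_*.$$
To recover the weight in $y$, write $(1-\Delta)\phi=g'(w)\phi-F^\perp$. The right side has $|\cdot|_*$-norm at most $C|F|_*$, because $g'(w)\le Ce^{-|y|}$. The Green function of $1-\Delta$ is integrable against $e^{3|y|/4+\eta|z|}$, so $|\phi|_*\le C|F|_*$. Interior $H^2$ estimates complete the proof of (7).

**The truncation.** Put $K=4C_1\sqrt\lambda$. Take a Lipschitz function $0\le\chi\le1$ equal to 1 on $[0,K]$ and to 0 on $[2K,\infty)$. Consider
$$v_{zz}+Lv-b'w'=Q_r(\xi)-h,\qquad Q_r(\xi)(\cdot,z)=\chi(\|\xi\|_z/r)\,Q(\xi)(\cdot,z). \tag{8}$$

**Lemma 1.** *Let $r$ be small. For every $\mathbf d(0)\in\mathbb R^3$ and $|h|_*<\infty$, equation (8) has a unique solution with $\|\xi\|_*<\infty$. If $\epsilon=|\mathbf d(0)-\tilde{\mathbf d}(0)|$, two such solutions satisfy*
$$\|\xi-\tilde\xi\|_*\le C(\epsilon+|h-\tilde h|_*),\qquad \|\phi-\tilde\phi\|_*\le C(r\epsilon+|h-\tilde h|_*). \tag{9}$$
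*If $\sup_z|h|_z\le r^2$, then $\|\phi\|_z\le Cr^2$ for all $z$, and $\|\xi\|_z\le Kr$ wherever $|\mathbf d(z)|\le3\sqrt\lambda\,r$.*

*Proof.* On a unit interval $J$, the cutoff vanishes identically unless $\|\xi\|_J\le2Kr$. Thus $|Q_r(\xi)|_z\le Cr^2$ for every $\xi$ and $z$.

Suppose $\|\xi\|_J\le\|\tilde\xi\|_J$ and write
$$Q_r(\xi)-Q_r(\tilde\xi)=(\chi-\tilde\chi)Q(\xi)+\tilde\chi\,(Q(\xi)-Q(\tilde\xi)).$$
The first term vanishes on $J$ unless $\|\xi\|_J\le2Kr$, and the second unless $\|\tilde\xi\|_J\le2Kr$. So (6) gives $|Q_r(\xi)-Q_r(\tilde\xi)|_*\le Cr\|\xi-\tilde\xi\|_*$. The contraction principle and (7) yield existence, uniqueness and (9). For the last assertions, apply (7) with the origin moved to $z$. ∎

### 2.2. The conservation laws

Let $\mu=\frac12(u_x^2-u_z^2+u^2)-G(u)$. Define the mass, momentum and centre of mass at height $z$ by
$$M=\int\mu\,dx,\qquad P=-\int u_xu_z\,dx,\qquad Y=\frac1M\int x\mu\,dx.$$
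Where (4) holds, we have
$$\partial_z\mu=\partial_x(u_xu_z)+hu_z,\qquad -\partial_z(u_xu_z)=\partial_x\big(\mu-u^2+2G(u)\big)+hu_x.$$
Integrating in $x$ gives
$$M'=\int hu_z\,dx,\qquad P'=\int hu_x\,dx,\qquad MY'=P+\int(x-Y)hu_z\,dx. \tag{10}$$

Substituting $u_x=w'+v_y$ and $u_z=v_z-bu_x$ gives
$$M=c_0-\tfrac12|\mathbf d|^2+R_M,\qquad P=c_0b+R_P, \tag{11}$$
where, with $L^2(dy)$ norms,
$$\begin{aligned}R_M={}&-\tfrac12\langle L\phi,\phi\rangle-\tfrac12\|\phi_z\|^2+b\langle v_z-bw'-\tfrac12bv_y,\,v_y\rangle\\&-\int\big[G(w+v)-G(w)-g(w)v-\tfrac12g'(w)v^2\big]dy,\\ R_P={}&-\langle v_y,v_z\rangle+b\langle 2w'+v_y,\,v_y\rangle.\end{aligned}$$
Each term of $R_M$ is quadratic in $\phi$ or at least cubic in $\xi$. Hence $R_M=O(r^3)$ and $R_P=O(r^2)$ wherever $\|\xi\|_z\le Kr$ and $\|\phi\|_z\le Cr^2$.

Let $\mathcal H_\alpha$ be the set of continuous functions $h$, even in $z$, with
$$|h(y,z)|\le E(y,z):=\min\{\alpha^{3/2}e^{-\theta\alpha|z|},\ e^{-3|y|/2}\}.$$
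Write $H(z)=\sup_y|h(y,z)|$. Uniformly on $\mathcal H_\alpha$, we have $\int H\le C\alpha^{1/2}$ and $\sup_z|h|_z\to0$.

For $\delta\in[r,2r]$ and $h\in\mathcal H_\alpha$, *the line with data $(\delta,h)$* is the solution of (8) with $\mathbf d(0)=(0,\sqrt\lambda\,\delta,0)$. By uniqueness, $\gamma$ and $u$ are even in $z$, so $P(0)=0$. Define its *position* by
$$X(z)=\int_0^zP/M.$$

**Lemma 2.** *For small $\alpha$, every such line has $\sup_z\|\xi\|_z\le Kr$, and therefore solves (4). Moreover,*
$$|M'|+|P'|+|X''|+|(Y-X)'|\le CH,\qquad \kappa:=\sup_z(X'^2+|X''|)\le C\alpha. \tag{12}$$

*Proof.* Consider the maximal interval about 0 on which $|\mathbf d|\le3\sqrt\lambda\,r$. There the cutoff equals 1 by Lemma 1, so $|M'|\le CH$ by (10). By (11),
$$|\mathbf d|^2=\lambda\delta^2+O(r^3+\alpha^{1/2})\le5\lambda r^2.$$
Hence the interval is $\mathbb R$. Now (12) follows from (10), since $M=c_0+O(r^2)$ and $Y-\gamma=M^{-1}\int y\mu\,dy$ is bounded. ∎

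### 2.3. Free lines

From now on, $w_\delta$ denotes the line with data $(\delta,0)$, and $\mathcal M(\delta)=c_0+O(r^2)$ is its mass. By uniqueness under $x\mapsto-x$, it has $\gamma\equiv0$ and is even in $x$. These are Dancer's solutions, up to the normalization of $\delta$. We do not need that identification, since (3) depends on $w_\delta$ only through the property $w_\delta/w\to1$.

**Lemma 3.**

(a) *The function $\mathcal M$ is continuous and injective, and $w_\delta$ has a period $T_\delta\le C$ in $z$. Every solution of (5) with $h=0$, $\sup_z\|\xi\|_z\le Kr$, $P=0$ and $M=\mathcal M(\delta)$ is a $z$-translate of $w_\delta$.*

(b) *We have $w_\delta=(1+O(r))w$, and $w_\delta=A(\delta)e^{-|y|}+O(e^{-s|y|})$ for a fixed $s>1$, where*
$$2A(\delta)=\frac1{T_\delta}\int_0^{T_\delta}\!\!\int e^{\pm y}g(w_\delta)\,dy\,dz.$$
*Consequently $A$ is continuous and $A=A_0+O(r)$.*

*Proof.* (a) Take a solution as in the statement. By (11), $b=O(r^2)$ and $\lambda\beta^2+\beta'^2=\lambda\delta^2+O(r^3)$. Also $\beta''+\lambda\beta=O(r^2)$ in $L^2$ of each unit interval. On any interval of length $4\pi/\sqrt\lambda$ we therefore have $\beta=\delta\cos(\sqrt\lambda z+\text{const})+O(r^2)$. So each such interval contains a *crest*: a point where $\beta'=0$ and $\beta\ge r/2$.

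Take two such solutions of equal mass, each with a crest at 0, and let $\epsilon=|\mathbf d(0)-\tilde{\mathbf d}(0)|$. By (9), their values of $R_P$ at 0 differ by $O(r\epsilon)$, and their values of $R_M$ by $O(r^2\epsilon)$. Hence (11) gives, at $z=0$,
$$|b-\tilde b|\le Cr\epsilon,\qquad r|\beta-\tilde\beta|\le|\beta^2-\tilde\beta^2|\le Cr^2\epsilon.$$
Thus $\epsilon\le Cr\epsilon$, so $\epsilon=0$ and the solutions coincide.

This proves the classification and the injectivity. Applied to $w_\delta$ and its translate by a crest in $[1,1+4\pi/\sqrt\lambda]$, it proves periodicity. Continuity follows from (9).

(b) We have $|(1-\Delta)v|=|g(w+v)-g(w)|\le Cre^{-3|y|/2}$. The Green function of $1-\Delta$ has $z$-integral $\frac12e^{-|y|}$, so $|v|\le Cre^{-|y|}\le Crw$.

Let $u_n(y)$ and $g_n(y)$ be the Fourier coefficients in $z$ of $w_\delta$ and $g(w_\delta)$. With $\mu_n^2=1+(2\pi n/T_\delta)^2$,
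$$u_n=(2\mu_n)^{-1}e^{-\mu_n|\cdot|}*g_n,\qquad |g_n|\le Ce^{-3|y|/2}.$$
Fix $s\in(1,3/2)$ with $s<\inf_\delta\mu_1$. Then $|u_n|\le Cn^{-2}e^{-s|y|}$ for $n\ne0$, while $u_0=A(\delta)e^{-|y|}+O(e^{-3|y|/2})$. Summing gives the expansion. It exhibits $A$ as a uniform limit of the continuous functions $\delta\mapsto e^yw_\delta(y,0)$. ∎

### 2.4. Weakly forced lines

**Lemma 4.** *Let $\alpha\to0$ along a sequence. Consider lines with data $(\delta,h)$, where $\delta\to\delta_0$ and $h\in\mathcal H_\alpha$ is arbitrary. Put $\rho=x-X(z)$ and $A=A(\delta_0)$.*

(a) *$M\to\mathcal M(\delta_0)$ and $\gamma-X\to0$, uniformly on $\mathbb R$.*

(b) *If $J^\pm(z)=\int e^{\pm\rho}g(u)\,dx$, then $J^\pm(\cdot/\alpha)\to2A$ weak-star in $L^\infty$.*

(c) *For each $\epsilon\in(0,A)$ there is $R$ such that, for small $\alpha$,*
$$(A-\epsilon)e^{-(1+\kappa)|\rho|}\le u\le(A+\epsilon)e^{-(1-\kappa)|\rho|}\qquad\text{when }|\rho|\ge R.$$

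(d) *For small $\alpha$, we have $u>0$ and $|\log(u/w(\rho))|\le Cr+\kappa|\rho|$ on $\mathbb R^2$.*

*Proof.* By (9) and (12), $M\to\mathcal M(\delta_0)$ and $P\to0$ uniformly. Let $z_\alpha$ be arbitrary. Along a subsequence $\mathbf d(z_\alpha)$ converges. By (9), $\xi(\cdot+z_\alpha)$ then converges in $\|\cdot\|_*$ to a solution with $h=0$, to which Lemma 3(a) applies. Thus
$$\text{every sequence of $z$-translates subconverges to a $z$-translate of }w_{\delta_0}. \tag{13}$$

(a) Since $w_{\delta_0}$ is even in $y$, (13) gives $Y-\gamma\to0$ uniformly. In particular $Y(0)\to0$, and (12) gives $Y-X\to0$ uniformly.

(b) We have $g(u)+|h|\le C_2e^{-3|\rho|/2}$, so $J^\pm$ is bounded. By (13) and dominated convergence, its averages over intervals of length $T_{\delta_0}$ tend uniformly to $2A$. This implies (b).

(c) By symmetry, consider $\rho\ge R$. We compute
$$(1-\Delta)e^{-s\rho}=(1-s^2-s^2X'^2-sX'')e^{-s\rho}.$$
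The bracket is nonnegative for $s=1-\kappa$, nonpositive for $s=1+\kappa$, and at most $-1$ for $s=3/2$. Since $|(1-\Delta)u|\le C_2e^{-3\rho/2}$, the functions
$$(A\pm\epsilon)e^{-(1\mp\kappa)\rho}\mp C_2e^{-3\rho/2}$$
are upper and lower barriers for $u$. By (13), (a) and Lemma 3(b), they enclose $u$ on $\{\rho=R\}$ if $R$ is large and then $\alpha$ is small. Apply the maximum principle for $1-\Delta$ to these bounded functions.

(d) For $|\rho|\ge R$, use (c) with $\epsilon=r$, enlarging $R$ so that $|e^{|\rho|}w(\rho)-A_0|\le r$ there. For $|\rho|\le R$, use (13), (a) and $w_{\delta_0}=(1+O(r))w$. ∎

## 3. Toda particles with unequal masses

The lines will obey
$$c_p^2m_j\ddot q_j=B_{j-1}-B_j,\qquad q(0)=q^0,\quad\dot q(0)=0, \tag{14}$$
where $B_j=e^{q_j-q_{j+1}}$ and $B_0=B_k=0$. We use the following observation twice.

**Escape principle.** *Suppose a curve $q$ satisfies $|\ddot q|\le Ce^{-D(q)/2}$ whenever $D(q)\ge0$. If $D(\dot q(T))>3\theta$ and $D(q(T))$ is large in terms of $C$ and $\theta$, then $D(\dot q)>2\theta$ on $[T,\infty)$.*

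Indeed, as long as the conclusion holds, $\dot q$ has changed by at most $C\theta^{-1}e^{-D(q(T))/2}<\theta/2$.

We also use the classical solution formula [8, 10]. After rescaling time so that $c_p=1$, the solutions of (2) are exactly
$$q_j=\log\frac{\tau_{j-1}}{\tau_j},\qquad \tau_j(t)=\sum_{\substack{I\subset\{1,\dots,k\}\\|I|=j}}e^{-\nu_It-c_I}\prod_{\substack{i,l\in I\\i<l}}(\nu_l-\nu_i)^2, \tag{15}$$
with $\nu_1<\dots<\nu_k$ and $c\in\mathbb R^k$. Here $\tau_0=1$, and a subscript $I$ denotes summation over $I$. In particular $\dot q(\infty)=\nu$.

The solution is even precisely when $\nu_{k+1-i}=-\nu_i$ and $c$ lies in
$$\mathcal S=\{c:\ c_{k+1-i}=c_i\text{ for all }i\},\qquad n:=\dim\mathcal S=\lceil k/2\rceil\le k-1.$$
Necessity follows by inspecting $\tau_1$. Thus the initial positions alone cannot correct an arbitrary error in the slopes. We need the masses as well.

**Lemma 5.** *There exist an even solution $f^*$ of (2) with $\sup|f^*-f|\le r$, a closed ball $\mathcal B\subset\mathbb R^k$ about $0$, and a continuous map $\zeta\mapsto(q^0(\zeta),m(\zeta))$ on $\mathcal B$, such that $(q^0(0),m(0))=(f^*(0),\mathbf 1)$ and the solution of (14) satisfies $\dot q(\infty)=\nu+\zeta$.*

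*Proof.* Take $c_p=1$, keep $\nu$ fixed, and let $q^c$ be the solution (15) for $c\in\mathcal S$. Clearly $\sup|q^c-q^{c'}|\le C|c-c'|$.

For $(q^0,m)$ near $(q^c(0),\mathbf1)$, the escape principle gives uniform exponential decay of the $B_j$. Solutions of the linearized equations therefore grow at most linearly, and $V(q^0,m)=\int_0^\infty\ddot q\,dt$ is $C^1$. By the implicit function theorem, it suffices to show that $dV$ is onto at $(q^c(0),\mathbf1)$ for a dense set of $c\in\mathcal S$.

*Step 1: the cokernel.* The terms of $\tau_j(t)$, divided by $\tau_j(t)$, define a probability $\mathbb P_j$ on sets $I$, with expectation $\mathbb E_j$. Differentiating (15) with respect to $c$ in a direction $\omega\in\mathbb R^k$ gives a solution of the linearized system,
$$\psi_j=\mathbb E_j\omega_I-\mathbb E_{j-1}\omega_I .$$
It satisfies $\psi_j(\infty)=\omega_j$ and $\psi_j(-\infty)=\omega_{k+1-j}$, and $\dot\psi$ decays exponentially.

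Let $\varphi$ be the variation of $q$ caused by a variation $(\hat q,\hat m)$ of $(q^0,m)$. Then $\frac d{dt}(\psi\cdot\dot\varphi-\dot\psi\cdot\varphi)=-\sum_j\hat m_j\ddot q_j\psi_j$, so
$$\omega\cdot dV(\hat q,\hat m)=-\dot\psi(0)\cdot\hat q-\sum_j\hat m_j\int_0^\infty(B_{j-1}-B_j)\psi_j\,dt.$$
Suppose $\omega$ is orthogonal to the range of $dV$. Then these integrals vanish and $\dot\psi(0)=0$. Hence $\psi$ is even and $\omega\in\mathcal S$.

The number $\Lambda_j=\int_0^\infty B_j=-(\nu_1+\dots+\nu_j)$ does not depend on $c\in\mathcal S$. Differentiating it in the direction $\omega$ gives
$$\Gamma_j(\omega):=\int_0^\infty B_j\psi_j\,dt=\int_0^\infty B_j\psi_{j+1}\,dt.$$
The vanishing integrals now read $\Gamma_j=\Gamma_{j-1}$, with $\Gamma_0=0$. So it suffices to show that $\Gamma=(\Gamma_1,\dots,\Gamma_n):\mathcal S\to\mathbb R^n$ is invertible for a dense set of $c$.

Its determinant is real analytic in $c$, because the integrands are analytic and decay exponentially, uniformly in a small complex neighbourhood of each $c$. It is therefore enough to find one $c$ where it is nonzero.

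*Step 2: a triangular limit.* Take $c_i=R\min(i,k+1-i)$ with $R$ large. Use the basis $\omega^1,\dots,\omega^n$ of $\mathcal S$, where $\omega^l$ is the indicator of $\{l,k+1-l\}$. All entries $\Gamma_j(\omega^l)$ are $O(1)$.

Let $j<l$ and $t\ge0$. If a $j$-element set $I$ contains $i\in\{l,k+1-l\}$, replace $i$ by an element of $\{1,\dots,j\}\setminus I$. This multiplies its weight by at least $e^R/C$. Hence $\mathbb E_j\omega^l_I=O(e^{-R})$, and $\Gamma_j(\omega^l)=O(e^{-R})$ for $j<l$.

For the diagonal entries, put $\pi_j=\mathbb P_j(I=\{1,\dots,j\})$. Since $B_j=(\log\tau_j)''$,
$$s(t):=\int_t^\infty B_j=\mathbb E_j\nu_I-(\nu_1+\dots+\nu_j)\ge D(\nu)(1-\pi_j).$$
Using $\mathbb E_j\omega_I^j\ge\pi_j$ and changing variables from $t$ to $s$, we obtain
$$\Gamma_j(\omega^j)\ge\int_0^{\Lambda_j}\big(1-s/D(\nu)\big)_+\,ds-O(e^{-R}).$$
The integral is positive and independent of $R$. Thus $\det\Gamma\ne0$ for large $R$. ∎

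## 4. Proof of the theorem

### Step 1. A fixed point

Let $\bar M=\mathcal M(3r/2)$. By Lemma 3(a), after shrinking $\mathcal B$ there are continuous functions $\delta_j(\zeta)\in[r,2r]$ with $\mathcal M(\delta_j)=\bar Mm_j(\zeta)$. We also arrange that $D(\nu+\zeta)>3\theta$ on $\mathcal B$. Put $A_j=A(\delta_j)$, and define shifts $\ell_j(\zeta)=O(r)$ by
$$\ell_1=0,\qquad e^{\ell_{j+1}-\ell_j}=2c_p^2A_jA_{j+1}/\bar M.$$

Given $(h_1,\dots,h_k,\zeta)\in\mathcal H_\alpha^k\times\mathcal B$, let $u_j$ be the line with data $(\delta_j,h_j)$, translated in $x$ so that
$$\gamma_j(0)=X_j(0)=q_j^0(\zeta)+\ell_j+(2j-k-1)\log(1/\alpha).$$
We share the interaction among the lines by a partition of unity:
$$N=g\Big(\sum_iu_i\Big)-\sum_ig(u_i),\qquad N_j=\frac{e^{-2|x-X_j|}}{\sum_ie^{-2|x-X_i|}}\,N.$$
If each line is forced by its $N_j$, then $\sum_ju_j$ solves $\Delta u-u+g(u)=0$.

Let $\Pi$ be the nearest-point projection onto $\mathcal B$. Define a self-map of $\mathcal H_\alpha^k\times\mathcal B$ by
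$$\begin{aligned}h_j^{\rm new}(y,z)&=\max\{-E,\ \min\{E,\ N_j(\gamma_j(z)+y,z)\}\},\\ \zeta^{\rm new}&=\Pi\big(\zeta+\nu-\alpha^{-1}X'(\infty)\big).\end{aligned} \tag{16}$$

The set $\mathcal H_\alpha$ is closed and convex in $C_0(\mathbb R^2)$, and on it uniform convergence implies convergence in $|\cdot|_*$. By (9), the functions $u_j,\gamma_j,X_j,X_j'$ depend continuously on the data, locally uniformly. By (12), so does $X'(\infty)$.

The functions $h_j^{\rm new}$ are equicontinuous, because $H^2\subset C^{1/2}$ and the $\gamma_j,X_j$ are uniformly Lipschitz. They are dominated by $E\in C_0$. Thus the map is continuous and has precompact image. By Schauder's theorem it has a fixed point.

It remains to show that the truncations in (16) are inactive, and to locate the lines. Take fixed points along any sequence $\alpha\to0$, and pass to a subsequence with $\zeta\to\zeta_0$. Lemma 4 applies to each line. Define $q^\alpha$ by
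$$X_j(z)=q^\alpha_j(\alpha z)+\ell_j+(2j-k-1)\log(1/\alpha).$$
Let $q$ solve (14) with parameters $(q^0(\zeta_0),m(\zeta_0))$. By evenness we consider only $t=\alpha z\ge0$.

### Step 2. Size of the interaction

By Lemma 4(d) and (12), $0<u_i\le Ce^{-\sigma|x-X_i|}$ with $\sigma=1-C\alpha$. Since $g'$ is locally Lipschitz, $|N|\le C\sum_{i<l}u_iu_l$. Therefore
$$|N|\le Ce^{-\sigma D(X)}\qquad\text{and}\qquad|N|\le Ce^{-2\sigma\rho_*},\quad \rho_*=\min_i|x-X_i|.$$
The weight defining $N_j$ is at most $e^{-2\sigma(|x-X_j|-\rho_*)}$. As $\alpha^{2\sigma}\le C\alpha^2$, we get
$$|N_j|\le C\min\{\alpha^2e^{-\sigma D(q^\alpha)},\ e^{-2\sigma|x-X_j|}\}. \tag{17}$$
Truncation does not increase absolute values, so (12) gives
$$|\ddot q^\alpha|\le Ce^{-\sigma D(q^\alpha)}. \tag{18}$$
Moreover, for any fixed $C'$ and small $\alpha$,
$$h_j=N_j\ \text{ at every height where }\ D(q^\alpha(t))\ge2\theta t-C'. \tag{19}$$
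Indeed, the first bound in (17) is then below $\alpha^{3/2}e^{-\theta t}$. The geometric mean of the two bounds, with weights $1/8$ and $7/8$, is below $e^{-3|x-\gamma_j|/2}$.

### Step 3. The equation of motion

We claim that $q^\alpha\to q$ in $C^1[0,T]$ for every $T$. Let $[0,T_\alpha]\subset[0,T]$ be the maximal interval on which $|q^\alpha-q|\le1$. There (19) applies and $|N_j|\le C'\alpha^2$, with $C'$ independent of $\alpha$.

Let $\rho=x-X_j$ stay bounded. The weight defining $N_j$ tends to 1. Since $\kappa\log(1/\alpha)\to0$, Lemma 4(c) gives
$$u_{j\pm1}=(A_{j\pm1}+o(1))\,e^{-|X_{j\pm1}-X_j|}e^{\pm\rho},$$
and more distant lines contribute $o(\alpha^2)$. By Taylor's formula and the choice of the $\ell_j$,
$$\alpha^{-2}N_j=\frac{\bar M}{2c_p^2A_j}\,g'(u_j)\big(B_{j-1}e^{-\rho}+B_je^{\rho}\big)+o(1),$$
where the $B_j$ are evaluated at $q^\alpha$.

Multiply by $\partial_xu_j$ and integrate in $x$. Both $\alpha^{-2}N_j$ and its leading term are bounded by $C'e^{|\rho|/4}$, while $e^{3|\rho|/4}\partial_xu_j$ is bounded in $L^2(dx)$. So large $|\rho|$ contributes uniformly little. The momentum law in (10) and an integration by parts give, uniformly on $[0,T_\alpha]$,
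$$\frac d{dt}\big(M_j\dot q_j^\alpha\big)=\alpha^{-2}P_j'=\frac{\bar M}{2c_p^2A_j}\big(B_{j-1}J_j^--B_jJ_j^+\big)+o(1).$$

By (18) and Arzelà–Ascoli, $q^\alpha$ has $C^1$ limits along subsequences. By Lemma 4(a) and (b), each limit solves (14), and hence equals $q$. Thus $\|q^\alpha-q\|_{C^1[0,T_\alpha]}\to0$. This forces $T_\alpha=T$ for small $\alpha$ and proves the claim.

### Step 4. All times

Since $D(\dot q(\infty))=D(\nu+\zeta_0)>3\theta$, Step 3 and (18) let us apply the escape principle to $q^\alpha$ at a fixed large time. Hence
$$D(q^\alpha(t))\ge2\theta t-C',\qquad|\ddot q^\alpha(t)|\le C'e^{-\theta t}\qquad(t\ge0),$$
with $C'$ independent of $\alpha$. By (19), $h_j=N_j$ everywhere. So $u_\alpha=\sum_ju_j$ is a positive solution of (1), classical by elliptic regularity. It is even in $z$ and tends to 0 as $|x|\to\infty$.

The bound on $\ddot q^\alpha$ and Step 3 also give $\dot q^\alpha(\infty)\to\nu+\zeta_0$. Thus the argument of $\Pi$ in (16) tends to 0. It follows that $\zeta_0=0$, so $q=f^*$. It also follows that $\Pi$ acts as the identity for small $\alpha$, so
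$$\dot q^\alpha(\infty)=\nu\quad\text{exactly.}$$
Consequently $|\dot q^\alpha-\dot f^*|\le C'e^{-\theta t}$. By dominated convergence, $q^\alpha\to f^*$ uniformly on $\mathbb R$.

### Step 5. The estimate

The sequence $\alpha\to0$ was arbitrary. So for all $\alpha<\alpha_0(r)$ we have a solution whose lines satisfy (18), Lemma 4(d) and $\sup|X_j-f_{\alpha j}|\le Cr$.

Now (18) gives $|X''|\le C\alpha^2e^{-\theta\alpha|z|}$, with $C$ independent of $r$. Hence $\kappa\le C\alpha^2$ for each line. Put $y_j=x-f_{\alpha j}(z)$. Since $|w'|\le w$, Lemma 4(d) yields
$$|\log(u_j/w(y_j))|\le Cr+C\alpha^2|y_j|.$$
Let $y_*=\min_j|y_j|$. Since $w(y_j)\le Ce^{-(|y_j|-y_*)}w(y_*)$, we have
$$\sum_jw(y_j)e^{\pm C\alpha^2(|y_j|-y_*)}=(1+O(\alpha^2))\sum_jw(y_j).$$
Summing over $j$ and using $w_{\delta_j}=(1+O(r))w$ gives (3), with $C(r+\alpha^2)$ in place of $\varepsilon_\alpha$. Finally, let $r=r(\alpha)\to0$ so slowly that $\alpha<\alpha_0(r)$. Then $\varepsilon_\alpha\to0$ and $\delta_j\le2r\to0$. ∎

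## 5. The last term in (3) is necessary

Let $u$ be any positive solution of (1) that is bounded away from zero on the curve $x=f_{\alpha k}(z)$. Put $s=\alpha\nu_k>0$. The function
$$\Psi=\exp\big(-(x-sz)/\sqrt{1+s^2}\big)$$
solves $\Delta\Psi=\Psi$ and is bounded on $\{x\ge f_{\alpha k}(z)\}$. Since $(1-\Delta)u\ge0$, the maximum principle gives $u\ge c\Psi$ there for some $c>0$.

At $z=0$, the denominator in (3) is at most a constant times $e^{-x}$. So as $x\to\infty$, the left side of (3) grows at least linearly, with slope $1-(1+s^2)^{-1/2}\sim\frac12\nu_k^2\alpha^2$.
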